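\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\SSYT}{\operatorname{SSYT}}
\newcommand{\cF}{\mathcal{F}}

\title[Internal zeros of Kostka--Foulkes polynomials]{Rigged configurations and the internal zeros of Kostka--Foulkes polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the internal zeros of all Kostka--Foulkes polynomials.
Equivalently, we find every gap in the sequence of degrees in which an
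irreducible representation of the symmetric group occurs in the cohomology
of a Springer fiber. After a standard factorization, gaps occur only for
rectangular shapes, and we list them. The case of the flag variety is a
theorem of Billey--Konvalinka--Swanson. The classification also describes
the gaps in the local intersection cohomology of type $A$ nilpotent orbit
closures and in the generalized exponents of every irreducible
$SL_\ell$-module. Our approach is to connect the summands of the fermionic
formula by moves which skip at most one degree, and then to determine when
every move is forced to skip. The first step applies to all simply-laced
root systems.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\SSYT(\lambda,\mu)$ be the set of semistandard Young tableaux of shape
$\lambda$ and content $\mu$, where $\lambda,\mu\vdash n$. By
Lascoux--Sch\"utzenberger \cite{LS78}, the \emph{Kostka--Foulkes polynomial}
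is the charge generating function
\[
K_{\lambda\mu}(q)=\sum_{T\in\SSYT(\lambda,\mu)}q^{\operatorname{ch}(T)}.
\]
It is nonzero exactly when $\lambda\trianglerighteq\mu$ in dominance order.
In that case it is monic of degree $d_+:=b(\mu)-b(\lambda)$, where
$b(\lambda):=\sum_i(i-1)\lambda_i$. Write $d_-$ for its lowest degree. An
\emph{internal zero} is an integer $d$ with $d_-<d<d_+$ such that the
coefficient of $q^d$ vanishes.

The coefficients of $K_{\lambda\mu}(q)$ are graded multiplicities in the
cohomology of Springer fibers \cite{HS77,GP92} and local intersection
cohomology Betti numbers of nilpotent orbit closures \cite{Lus81}. They are
also coefficients of affine Kazhdan--Lusztig polynomials \cite{Lus83} and
multiplicities of Kostant's generalized exponents \cite{Kos63,Hes80}. We
consider the following question: which of them are zero?

When $\mu=(1^n)$, the coefficients are the fake degrees of $S_n$, read in
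reverse. Billey--Konvalinka--Swanson \cite{BKS20} answered the question in
this case. Their proof raises the major index of a standard tableau by $1$
using two families of rotation rules and five block rules. It also uses the
$q$-hook length formula, which has no analogue for general $\mu$.
Kirillov \cite[\S1]{Kir01} asked for a characterization of the polynomials
which occur as Kostka--Foulkes polynomials, and pointed out that gaps can
occur. We know of no earlier classification of these gaps beyond
$\mu=(1^n)$.

We classify the internal zeros for all $\lambda$ and $\mu$. Let $\lambda'$
denote the conjugate of $\lambda$. Call a pair $\lambda\trianglerighteq\mu$
\emph{irreducible} if $\mu_1<\lambda_1$ and
\[
\lambda'_1+\dots+\lambda'_j<\mu'_1+\dots+\mu'_j
\qquad\text{for } 1\le j<\lambda_1 .
\]
Every Kostka--Foulkes polynomial is an explicit product of those of
irreducible pairs; see Lemma~\ref{lem:factor}.

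\begin{Theorem}\label{thm:main}
Let $(\lambda,\mu)$ be an irreducible pair. If $\lambda$ is not a rectangle,
then $K_{\lambda\mu}(q)$ has no internal zeros. Suppose $\lambda=(N^k)$, let
$\ell$ be the number of parts of $\mu$, and set $m:=\min(k,\ell-k)$.
\begin{enumerate}
\item If $m=1$, then $K_{\lambda\mu}(q)=q^{d_+}$.
\item If $(k,\ell)=(2,4)$, then
$K_{\lambda\mu}(q)=\sum_{h=0}^{\min(\mu_4,\,N-\mu_1)}q^{d_+-2h}$.
\item In all other cases $d_+-1$ is an internal zero, and the only other
possible one is $d_-+1$. The latter is an internal zero if and only if at
least one of the following holds:
\begin{enumerate}
\item[(A)] $\mu_i+\mu_{\ell+1-i}=N$ for all $i$;
\item[(B)] the multiplicity of each part of $\mu$ is divisible by $m$;
\item[(C)] $\ell=2k$, $k$ is even, and the multiplicity of each part of
$\mu$ is divisible by $k/2$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

For $\mu=(1^n)$ condition (B) always holds, and we recover the
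classification of internal zeros in \cite[Thm.~1.1]{BKS20}. For arbitrary
pairs, a single coefficient decides whether gaps exist.

\begin{Corollary}\label{cor:second}
If the coefficient of $q^{d_+-1}$ in $K_{\lambda\mu}(q)$ is nonzero, then
$K_{\lambda\mu}(q)$ has no internal zeros.
\end{Corollary}

See Theorem~\ref{thm:all} for the complete statement for reducible pairs,
and Corollaries~\ref{cor:springer} and~\ref{cor:exponents} for Springer
fibers and generalized exponents.

We work with the fermionic formula \cite{KR88,KSS02}. It writes
$K_{\lambda\mu}(q)$ as a sum over \emph{configurations}, each of which
contributes a full interval of degrees. The formula defines a polynomial
$M_{v,w}(q)$ for any simply-laced root system, where it gives the graded
multiplicities in local Weyl modules. Our first step holds in this
generality.

\begin{Theorem}\label{thm:ADE}
In types $A$, $D$ and $E$, the polynomial $M_{v,w}(q)$ never has two
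consecutive internal zeros. In particular, neither does $K_{\lambda\mu}(q)$.
\end{Theorem}

The idea of climbing to the top degree by local changes comes from
\cite{BKS20}, though we use none of the rules given there. We do not give a
closed formula for $d_-$. The fermionic formula expresses it as the minimum
of a quadratic form, and our results determine the nonzero coefficients
once it is known.

The paper is organized as follows. Section~\ref{sec:background} recalls the
fermionic formula. In Section~\ref{sec:moves} we define moves on
configurations, prove Theorem~\ref{thm:ADE}, and show that every internal
zero comes from a \emph{tight} configuration. Section~\ref{sec:tight}
classifies tight configurations in type $A$ and settles the non-rectangular
case of Theorem~\ref{thm:main}. Section~\ref{sec:rect} treats rectangles.
Section~\ref{sec:apps} contains the consequences, and
Section~\ref{sec:future} lists some open questions.

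\section{Background}\label{sec:background}

\subsection{Configurations}

Fix a finite simply-laced root system. Its simple roots $\alpha_j$ are
indexed by the \emph{nodes} $j$ of the Dynkin diagram, and
$|\alpha_j|^2=(\alpha_j,\alpha_j)=2$. Let $Q_+$ be the set of nonnegative
integer combinations of simple roots, and write $x\ge y$ if $x-y\in Q_+$.
We use two systems of coordinates,
\[
x=\sum_j x(j)\alpha_j,\qquad x[j]:=(x,\alpha_j).
\]
Thus $(x,y)=\sum_j x[j]\,y(j)$, and $x[j]=2x(j)-\sum_{i\sim j}x(i)$, where
$i$ runs over the neighbors of $j$. A weight $x$ is \emph{dominant} if
$x[j]\geq 0$ for all $j$. Minima and positive parts of elements of the root
lattice are taken in the coordinates $x(j)$.

\begin{Definition}\label{def:config}
Let $v\in Q_+$, and let $w$ be a weight such that $w$ and $v+w$ are dominant.
A \emph{configuration} is a sequence $\pi=(\pi_1\ge\pi_2\ge\cdots)$ in $Q_+$
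with sum $v$ such that all of the weights
\[
\kappa_a:=w+\pi_{a+1}+\pi_{a+2}+\cdots\qquad(a\ge0)
\]
are dominant. Set $\beta_a:=\pi_a-\pi_{a+1}$ for $a\geq1$, and
\[
\lo(\pi):=\frac12\sum_{a\ge1}|\pi_a|^2,\qquad
\hi(\pi):=\lo(\pi)+\sum_{a\ge1}(\kappa_a,\beta_a).
\]
The \emph{fermionic polynomial} is
\begin{equation}\label{eq:M}
M_{v,w}(q):=\sum_\pi q^{\lo(\pi)}\prod_{a\ge1}\prod_j
\binom{\kappa_a[j]+\beta_a(j)}{\beta_a(j)}_q .
\end{equation}
\end{Definition}

This description by chains of dominant weights is due to Kleber
\cite{Kle97}. Up to replacing $q$ by $q^{-1}$, \eqref{eq:M} is the fermionic
form of \cite{HKOTY99} for a tensor product of fundamental modules. It is the
graded multiplicity of the irreducible module $V(w)$ in the local Weyl
module of highest weight $v+w$; see \cite{FL07,DFK08,Nao12}. We will not use
this interpretation.

Since $q$-binomial coefficients have no internal zeros, the summand of
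\eqref{eq:M} indexed by $\pi$ has nonzero coefficients in exactly the degrees
$\lo(\pi),\dots,\hi(\pi)$. Summing the identities
$|\kappa_{a-1}|^2-|\kappa_a|^2=|\pi_a|^2+2(\kappa_a,\pi_a)$ gives
\begin{equation}\label{eq:hi}
\hi(\pi)=\tfrac12|v|^2+(v,w)-\sum_{a\ge1}(\kappa_a,\pi_{a+1}).
\end{equation}
Hence the \emph{trivial configuration} $\pi^\circ:=(v,0,0,\dots)$ attains the
degree $d_+$ of $M_{v,w}(q)$.

\subsection{Kostka--Foulkes Polynomials}

In type $A_{N-1}$ the nodes are $1,\dots,N-1$. We set $x(0)=x(N)=0$, so that
$x[j]=2x(j)-x(j-1)-x(j+1)$.

\begin{Theorem}[{\cite{KR88}, \cite[Thm.~2.10]{KSS02}}]\label{thm:KSS}
Let $\lambda\trianglerighteq\mu$ and $N=\lambda_1$. In type $A_{N-1}$ define
$v$ and $w$ by
\[
v(j):=\sum_{i\le j}(\mu'_i-\lambda'_i),\qquad
w[j]:=\#\{i:\lambda_i=j\}.
\]
Then $(v+w)[j]=\#\{i:\mu_i=j\}$, and $K_{\lambda\mu}(q)=M_{v,w}(q)$.
\end{Theorem}

This is the theorem in \cite{KSS02} for the sequence of one-row rectangles
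$(\mu_1),(\mu_2),\dots$. In the notation used there, $\pi_a(j)$ is the length
of column $a$ of $\nu^{(j)}$, $\beta_a(j)=m_a(\nu^{(j)})$,
$\kappa_a[j]=P^{(j)}_a(\nu)$, and $\lo(\pi)=cc(\nu)$. Note that $w=0$ if and
only if $\lambda$ is a rectangle.

\begin{Example}\label{ex:444}
For $\lambda=(4,4,4)$ and $\mu=(3,2,2,2,2,1)$ we have $w=0$ and $v=353$,
where $x$ is written as the word $x(1)x(2)x(3)$. There are five
configurations:
\[
\begin{array}{c|ccccc}
\pi&(121,121,111)&(131,111,111)&(232,121)&(242,111)&(353)\\\hline
[\lo,\hi]&[5,5]&[7,7]&[7,9]&[9,11]&[13,13]
\end{array}
\]
They give $K_{\lambda\mu}(q)=q^5+2q^7+q^8+2q^9+2q^{10}+q^{11}+q^{13}$. Here
condition (A) holds.
\end{Example}

Cut the diagrams of $\lambda$ and $\mu$ after every column $j$ with $v(j)=0$,
and discard the pieces which are one column wide. In each remaining piece,
delete the rows of $\mu$ of full width together with the same number of top
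rows of $\lambda$. The resulting pairs are irreducible. We call them the
\emph{factors} of $(\lambda,\mu)$. The next fact is well known, and we
include the short proof.

\begin{Lemma}\label{lem:factor}
$K_{\lambda\mu}(q)$ is the product of the Kostka--Foulkes polynomials of the
factors of $(\lambda,\mu)$.
\end{Lemma}

\begin{proof}
If $v(j)=0$, then $\beta_a(j)=0$ and $\kappa_a[j]\ge\kappa_0[j]\ge0$ for all
$a$, so the node $j$ imposes no condition. Thus \eqref{eq:M} is a product over
the connected components of the support of $v$. The restrictions of $v$ and
$w$ to a component are the data attached to the corresponding factor by
Theorem~\ref{thm:KSS}.
\end{proof}

\section{Moves on Configurations}\label{sec:moves}

In this section the root system is any finite simply-laced one.

\begin{Definition}\label{def:move}
A \emph{move} for a configuration $\pi$ is an eventually zero sequence
$\delta_1\ge\delta_2\ge\cdots$ in $Q_+$ such that
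\begin{enumerate}
\item $\delta_1$ is a positive root;
\item $\eta_a:=\delta_{a-1}-\delta_a$ satisfies $\eta_a\le\beta_a$ for all
$a\ge2$;
\item $\kappa_a-\delta_a$ is dominant for all $a\ge1$.
\end{enumerate}
Set $\eta_1:=0$. The \emph{result} of the move is the sequence $\pi'$ with
$\pi'_1=\pi_1+\delta_1$ and $\pi'_a=\pi_a-\eta_a$ for $a\ge2$. The
\emph{excess} of the move is
\begin{equation}\label{eq:excess}
E:=\sum_{a\ge1}(\kappa_a,\eta_a)+\sum_{a\ge1}(\kappa_a-\delta_a,\beta_a-\eta_a).
\end{equation}
\end{Definition}

By (2) we have $\pi_a\ge\pi'_a\ge\pi_{a+1}$ for $a\ge2$. Hence $\pi'$ is a
configuration, with $\kappa'_a=\kappa_a-\delta_a$ for $a\ge1$. Every term of
\eqref{eq:excess} pairs a dominant weight with an element of $Q_+$, so
$E\ge0$.

\begin{Lemma}\label{lem:excess}
For any move, $\lo(\pi')-\hi(\pi)=2-E$.
\end{Lemma}

\begin{proof}
Expanding the squares and summing by parts gives
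\[
\lo(\pi')-\lo(\pi)=1+\tfrac12\sum_a|\eta_a|^2+\sum_a(\delta_a,\beta_a).
\]
Summing $|\delta_{a-1}|^2-|\delta_a|^2=|\eta_a|^2+2(\delta_a,\eta_a)$ over
$a\ge2$ gives $\frac12\sum_a|\eta_a|^2=1-\sum_a(\delta_a,\eta_a)$. Therefore
\[
\lo(\pi')-\hi(\pi)=2-\sum_a\bigl((\delta_a,\eta_a)+(\kappa_a-\delta_a,\beta_a)\bigr),
\]
and the last sum equals $E$.
\end{proof}

The first paragraph of the next proof is in the spirit of Stembridge's
description of covers in the dominance order on weights \cite{Ste98}.

\begin{Lemma}\label{lem:exists}
Every configuration $\pi\ne\pi^\circ$ has a move.
\end{Lemma}

\begin{proof}
Consider the nonzero $\gamma\in Q_+$ such that $\gamma\le\pi_2$ and
$(\pi_2-\gamma)[j]\ge0$ whenever $\gamma(j)>0$. One of them is $\pi_2$.
Choose a minimal one, and let $z$ be maximal among the positive roots with
$z\le\gamma$. If $z(j)<\gamma(j)$, then $z+\alpha_j$ is not a root, so
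$z[j]\ge0$. It follows that $\gamma-z$ has the same property as $\gamma$
unless it is zero. By minimality $\gamma=z$ is a root.

Put $\psi:=\pi_2-\gamma$ and $\delta_a:=(\pi_{a+1}-\psi)^+$. Then
$\delta_1=\gamma$, and condition (2) is clear. If $\delta_a(j)=0$, then
$(\kappa_a-\delta_a)[j]\ge\kappa_a[j]\ge0$. If $\delta_a(j)>0$, then
$\gamma(j)>0$ and $\pi_{a+1}(j)>\psi(j)$. Since
$\kappa_a-\delta_a=\kappa_{a+1}+\min(\pi_{a+1},\psi)$, we get
$(\kappa_a-\delta_a)[j]\ge\psi[j]\ge0$.
\end{proof}

\begin{Definition}
A configuration $\pi\neq\pi^\circ$ is \emph{tight} if every move for $\pi$
has excess $0$.
\end{Definition}

\begin{Proposition}\label{prop:gap}
If $d$ is an internal zero of $M_{v,w}(q)$, then $d=\hi(\pi)+1$ for some tight
configuration $\pi$, and the coefficient of $q^{d+1}$ is nonzero.
\end{Proposition}

\begin{proof}
Every configuration has $\hi<d$ or $\lo>d$. The first kind exists and does
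not include $\pi^\circ$. Choose $\pi$ of the first kind with
$\sum_{a,j}(\kappa_a-w)(j)$ minimal. Any move decreases this sum, so its
result satisfies $\lo(\pi')>d>\hi(\pi)$. By Lemma~\ref{lem:excess}, this
forces $E=0$, $\hi(\pi)=d-1$ and $\lo(\pi')=d+1$. At least one move exists by
Lemma~\ref{lem:exists}.
\end{proof}

Theorem~\ref{thm:ADE} follows at once. The converse of
Proposition~\ref{prop:gap} fails: in Example~\ref{ex:444} the configuration
$(131,111,111)$ is tight, but $8$ is not an internal zero.

\section{Type $A$ Tight Configurations}\label{sec:tight}

Throughout this section the type is $A_{N-1}$, $v(j)>0$ for every node $j$,
and $\pi$ is a tight configuration. Intervals such as $[l,r]$ and $(x,y)$
consist of integers, and $\alpha_{l,r}:=\alpha_l+\dots+\alpha_r$.

\subsection{Rectangular Moves}

For a node $j$, let $e(j)$ be the least $a\geq 1$ with $\beta_a(j)>0$. Thus
$\pi_1(j)=\dots=\pi_{e(j)}(j)$. Since $\kappa_{a-1}-\kappa_a=\pi_a$, we have
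\begin{equation}\label{eq:concave}
\kappa_{a-1}[j]-2\kappa_a[j]+\kappa_{a+1}[j]=-\beta_a(j-1)-\beta_a(j+1)
\qquad\text{for }1\le a<e(j).
\end{equation}

\begin{Lemma}\label{lem:wall}
The function $a\mapsto\kappa_a[j]$ is concave on $[0,e(j)]$. If it is not
identically zero there, then $\kappa_a[j]\ge1$ for $1\le a<e(j)$. This
happens whenever $j$ has a neighbor $i$ with $e(i)<e(j)$.
\end{Lemma}

\begin{proof}
The function is nonnegative, and it is concave by \eqref{eq:concave}. In the
last case the right side of \eqref{eq:concave} is negative for $a=e(i)$.
\end{proof}

For $t\ge1$, let $R(t;l,r)$ be the sequence with $\delta_a=\alpha_{l,r}$ for
$a\le t$ and $\delta_a=0$ for $a>t$. It is a move if and only if
$\beta_{t+1}$ is positive on $[l,r]$ and, for $1\le a\le t$,
\[
\kappa_a[l],\kappa_a[r]\ge1\ \text{ if } l<r,\qquad
\kappa_a[l]\ge2\ \text{ if } l=r.
\]
We then call it a \emph{rectangular move}. Because its excess vanishes, the
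following hold for all nodes $j$:
\begin{align}
\kappa_a[j]\,\beta_a(j)&=0\qquad\text{for }a>t,\label{eq:T1}\\
(\kappa_a-\alpha_{l,r})[j]\,\beta_a(j)&=0\qquad\text{for }1\le a\le t.\label{eq:T2}
\end{align}
In particular,
\begin{equation}\label{eq:T3}
\beta_a(l-1)=\beta_a(r+1)=0\qquad\text{for }1\le a\le t.
\end{equation}

\begin{Lemma}\label{lem:extend}
Let $R(t;l,r)$ be a rectangular move, and let $(x,y)$ be the connected
component of the support of $\beta_{t+1}$ which contains $[l,r]$. Then
$\beta_a$ vanishes on $[x,l)\cup(r,y]$ for all $1\le a\le t$.
\end{Lemma}

\begin{proof}
Suppose the claim fails on $[x,l)$, and let $z-1$ be the largest point where
it fails. By \eqref{eq:T3} we have $x<z<l$, and $e(z)>t\ge e(z-1)$. By
Lemma~\ref{lem:wall}, $R(t;z,r)$ is a rectangular move. It violates
\eqref{eq:T3} at $z-1$. The other side is symmetric.
\end{proof}

\subsection{Caps}

\begin{Definition}
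A \emph{cap of level $t+1\ge2$} is an interval $(x,y)$ obtained from a
rectangular move $R(t;l,r)$ as in Lemma~\ref{lem:extend}. A \emph{cap of
level $1$} is a connected component $(x,y)$ of the support of $\beta_1$ such
that $\kappa_1[j]=0$ for $x<j<y$. We call $x$ and $y$ the \emph{ends} of the
cap.
\end{Definition}

By \eqref{eq:T1} and Lemma~\ref{lem:extend}, a cap $(x,y)$ of level $s$
satisfies
\begin{equation}\label{eq:cap}
\beta_s(j)>0\ \text{ and }\ \kappa_s[j]=0\ \text{ for }x<j<y,\qquad
\beta_a(x)=\beta_a(y)=0\ \text{ for }a\le s.
\end{equation}
It is therefore a connected component of $\{j:e(j)\le s\}$. Hence any two
caps are nested or disjoint. Moreover, an end of a cap cannot lie in a
disjoint cap. Indeed, if $x$ lay in a cap of level $s'$ with end $x+1$, then
$e(x)>s\ge e(x+1)>s'\ge e(x)$.

\begin{Lemma}\label{lem:kink}
If a node $x$ is an end of a cap and $e(x)=t+1$, then $\pi_{t+1}[x]\le1$.
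\end{Lemma}

\begin{proof}
By symmetry assume the cap is $(x,y)$. Its level $s$ is at most $t$. Put
$f(a):=\kappa_a[x]$, and suppose $\pi_{t+1}[x]=f(t)-f(t+1)\ge2$. By
Lemma~\ref{lem:wall}, $f$ is concave on $[0,t+1]$ and positive on $[1,t]$. If
$f(1)\ge2$, then $R(t;x,x)$ is a rectangular move which violates
\eqref{eq:T3} at $x+1$. So $f(1)=1$. Concavity now gives $t\ge2$,
$f(a)\ge2$ for $2\le a\le t$, $f(0)=0$, and $f(2)=2$. Then $\beta_1(x+1)=0$
by \eqref{eq:concave}. Thus $s\ge2$, and the cap comes from a rectangular
move $R(s-1;l,r)$.

Define $\delta_a:=\alpha_{x,r}$ for $a<s$, $\delta_a:=\alpha_x$ for
$s\le a\le t$, and $\delta_a:=0$ for $a>t$. This is a move, with
$\eta_s=\alpha_{x+1,r}$ and $\eta_{t+1}=\alpha_x$. Its excess is zero, so
$\beta_a(j)=\eta_a(j)$ whenever $(\kappa_a-\delta_a)[j]>0$. This applies to
$j=x-1$ for all $a\le t$, if $x>1$. It applies to $j=x+1$ for $s\le a\le t$.
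It also applies to $j=x+1$ for $a<s$ when $l=x+1$, since then
$(\kappa_a-\delta_a)[l]=(\kappa_a-\alpha_{l,r})[l]+1$. When $l>x+1$, we have
$\beta_a(x+1)=0$ for $a<s$ by Lemma~\ref{lem:extend}. Consequently
\[
\sum_{a=1}^t\bigl(\beta_a(x-1)+\beta_a(x+1)\bigr)=1.
\]
By \eqref{eq:concave} the left side is $f(1)-f(0)+f(t)-f(t+1)\ge3$, a
contradiction.
\end{proof}

The next lemma produces new caps from old ones. Let $\cF$ be a possibly empty
family of pairwise disjoint caps, each with a specified level. Call a node
\emph{free} if it lies in no cap of $\cF$. Define $\phi\in Q_+$ by
\[
\phi(j):=\begin{cases}\pi_{s+1}(j)&\text{if $j$ lies in a cap of $\cF$ of level $s$},\\
\pi_2(j)&\text{if $j$ is free.}\end{cases}
\]
An end of a cap of $\cF$ is free if it is a node. So by \eqref{eq:cap},
$\phi=\pi_{s+1}$ on the closed interval $[x,y]$ for each cap $(x,y)\in\cF$ of
level $s$.

\begin{Lemma}\label{lem:step}
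Suppose $H:=\max_j\phi(j)>0$. Let $t\ge1$ be the largest integer such that
$\psi:=\min(\pi_{t+1},\phi)$ takes the value $H$, and let $[l,r]$ be a maximal
interval on which it does. Then $l$ and $r$ are free,
$\phi=\pi_{t+1}=H$ on $[l,r]$, and $R(t;l,r)$ is a rectangular move.
\end{Lemma}

\begin{proof}
We have $\psi[l],\psi[r]\ge1$, and $\psi[l]\ge2$ if $l=r$. Suppose $l$ lies in
a cap $(x,y)\in\cF$ of level $s$, and put $t':=\max(s,t)$. On $[x,y]$ we have
$\psi=\pi_{t'+1}$. For $s<a\le t'+1$ we have $\pi_a(l)=H\ge\pi_a(l\pm1)$, so
$\pi_a[l]\ge0$. Then
\[
0=\kappa_s[l]\ge\sum_{a=s+1}^{t'+1}\pi_a[l]\ge\psi[l]\ge1,
\]
which is absurd. So $l$ is free, and likewise $r$.

A cap of $\cF$ which meets $[l,r]$ has level $s\le t$, since otherwise
$\min(\pi_{t+2},\phi)=\psi$ on that cap, contrary to the choice of $t$.
Therefore $\pi_{t+2}\le\pi_{t+1}\le\phi$ on $[l,r]$. This gives
$\pi_{t+1}=\phi=H>\pi_{t+2}$ there, so $\beta_{t+1}$ is positive on $[l,r]$.

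It remains to bound $\kappa_a[l]$ for $1\le a\le t$, the case of $r$ being
symmetric. If $l$ is not an end of a cap of $\cF$, then $\pi_a[l]\ge0$ for
$2\le a\le t+1$, and $\pi_{t+1}[l]=\psi[l]$. Hence $\kappa_a[l]\ge\psi[l]$
for $1\le a\le t$, as required. If $l$ is an end of such a cap, then
$\beta_1(l)=0$, so $e(l)=t+1$. Lemma~\ref{lem:wall} gives $\kappa_a[l]\ge1$
for $1\le a\le t$. The caps with end $l$ have level at most $t$, so again
$\pi_{t+1}[l]=\psi[l]$. By Lemma~\ref{lem:kink} we have $\psi[l]\le1$, so
$l<r$ and no more is needed.
\end{proof}

\subsection{The Classification}

For $0\le h\le N/2$, define the \emph{trapezoid} $\tau_h\in Q_+$ by
$\tau_h(j):=\min(j,N-j,h)$. Write $\theta:=\tau_1$ for the highest root.

\begin{Proposition}\label{prop:tight}
If a tight configuration $\pi$ exists, then $w=0$, and $\pi$ has one of the
following forms.
\begin{enumerate}
\item[(I)] $\pi=(v-\theta,\theta,0,\dots)$.
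\item[(II)] $\lo(\pi)=\hi(\pi)$, and for some $L\ge2$ and $1\le s\le L$,
\[
\pi=(\underbrace{\rho,\dots,\rho}_{s},\tau_{h_{s+1}},\dots,\tau_{h_L},0,\dots),
\qquad h_{s+1}\ge\dots\ge h_L\ge1.
\]
Here the support of $\rho-\tau_h$ is the nonempty interval $(h,N-h)$, where
$h:=h_{s+1}$ if $s<L$ and $h:=0$ if $s=L$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use two observations. First, if a family $\cF$ covers the support of
$\beta_1$, then $\phi(j)=\pi_1(j)>0$ at each free node, so
Lemma~\ref{lem:step} applies as long as a free node exists. Second, if there
is no free node, then $\cF$ consists of the single cap $(0,N)$. If its level
is $L$, then $\kappa_L=0$. A dominant weight is a nonnegative combination of
simple roots, so this forces $w=0$ and $\pi_{L+1}=0$.

\medskip
\noindent\textbf{Case 1: $\kappa_a[j]\beta_a(j)>0$ for some $a$ and $j$.}
By \eqref{eq:T1} and \eqref{eq:T2}, every rectangular move $R(t;l,r)$ has
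$a\le t$, $j\in\{l,r\}$, and $(\kappa_a-\alpha_{l,r})[j]=0$. Apply
Lemma~\ref{lem:step} to the empty family. We get a move $R(t;l,r)$ with
$\pi_2=\pi_{t+1}=H=\max\pi_2$ on $[l,r]$, and a cap $B$ of level $t+1$. Thus
$a=1$, and by symmetry we may assume $j=l$.

The components of the support of $\beta_1$ outside $B$ are caps of level $1$,
by \eqref{eq:T2}. Let $\cF$ consist of these and $B$. If some node were free,
Lemma~\ref{lem:step} would give a rectangular move whose two endpoints are
free, although one of them must be $j\in B$. Hence $B=(0,N)$, $w=0$, and
$\pi_{t+2}=0$.

Suppose $l>1$. Then $e(l-1)>t\geq e(l)$ by \eqref{eq:T3}, so $R(t;l-1,r)$ is
a rectangular move by Lemma~\ref{lem:wall}. It violates \eqref{eq:T2} at the
node $l$ for $a=1$. So $l=1$, and
\[
\alpha_{1,r}[1]=\kappa_1[1]=\sum_{i=2}^{t+1}\bigl(2H-\pi_i(2)\bigr).
\]
If $r>1$, this reads $1=tH$. If $r=1$, then $\pi_{t+1}(2)<H$, and it gives
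$2\ge tH+1$. Either way $t=H=1$. As $\pi_2=\beta_2$ is positive on $B$, we
obtain $\pi_2=\theta$, which is form (I).

\medskip
\noindent\textbf{Case 2: $\kappa_a[j]\beta_a(j)=0$ for all $a$ and $j$.}
Then $\lo(\pi)=\hi(\pi)$, and all components of the support of $\beta_1$ are
caps of level $1$. Start with the family $\cF$ of these components. While a
free node exists, apply Lemma~\ref{lem:step}. It gives a move $R(t;l,r)$ and a
new cap $B=(x,y)$ of level $t+1$, which contains the free node $l$. Add $B$ to
$\cF$ and remove the old caps contained in it. The process ends with the
single cap $(0,N)$, of some level $L$. So $w=0$ and $\pi_{L+1}=0$, and
$L\ge2$ because $\pi\neq\pi^\circ$.

We examine one step. Since $\kappa_{t+1}[j]=0$ on $B$, we have
$\kappa_t[j]=\pi_{t+1}[j]$ there, and this vanishes for $l<j<r$. All free
nodes of $B$ have $e(j)=t+1$, by Lemmas~\ref{lem:extend} and~\ref{lem:step}.
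Thus if $B$ contains no old cap, then $\pi_1=\dots=\pi_{t+1}$ on $[x,y]$.

Suppose $B$ contains an old cap $C$, of level $s'$. Since $C$ is a component
of $\{e\le s'\}$ and is properly contained in $B$, we have $s'\le t$. By
Lemma~\ref{lem:extend}, $C$ lies in $[l,r]$, and hence in $(l,r)$. Each end
$j$ of $C$ has $\kappa_t[j]\ge1$ by Lemma~\ref{lem:wall}. Therefore
$C=(l,r)$, and $C$ is the only old cap in $B$. By Lemma~\ref{lem:kink},
$\pi_{t+1}[l]=\pi_{t+1}[r]=1$. If $\pi_{t+1}[z]>0$ for some $x<z<l$, then
$R(t;z,l)$ is a rectangular move by Lemma~\ref{lem:wall}, and it violates
\eqref{eq:T3} at $l+1$. The same argument applies on $(r,y)$. We conclude
that
\begin{itemize}
\item $\pi_{t+1}$ has slopes $1$, $0$, $-1$ on $[x,l]$, $[l,r]$, $[r,y]$,
respectively;
\item $\pi_{s'+1}=\dots=\pi_{t+1}$ on $[x,y]$;
\item $\pi_1=\dots=\pi_{t+1}$ on $[x,l]\cup[r,y]$.
\end{itemize}

So the caps in the process form a chain, with levels decreasing inward from
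$L$. Work inward from $(0,N)$, on which $\pi_{L+1}=\tau_0$. Suppose a cap of
level $t+1$ has the form $(h,N-h)$, that $\pi_{t+2}=\tau_h$, and that
$\pi_1=\dots=\pi_{t+2}$ outside the cap. If it contains a next cap, of level
$s'$, then the three properties show that
$\pi_{s'+1}=\dots=\pi_{t+1}=\tau_{h'}$ for some $h'>h$. They also show that
the next cap is $(h',N-h')$ and satisfies the same hypotheses. If instead the
cap is innermost, of level $s$, then $\pi_1=\dots=\pi_s$ everywhere. This is
form (II).
\end{proof}

For an irreducible pair we have $v(j)>0$ at every node. Hence
Propositions~\ref{prop:gap} and~\ref{prop:tight} prove the first assertion of
Theorem~\ref{thm:main}.

\section{Internal Zeros for Rectangles}\label{sec:rect}

Let $(\lambda,\mu)$ be irreducible with $\lambda=(N^k)$, so $w=0$. Regard an
element $x$ of the root lattice as a function on $[0,N]$. Its \emph{slope in
column $i$} is $x(i)-x(i-1)$, for $1\le i\le N$. Then $|x|^2$ is the sum of
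the squares of the slopes, and $x$ is dominant if and only if it is concave.
We have
\[
(\tau_h,x)=x(h)+x(N-h),\qquad |\tau_h|^2=2h.
\]
A concave element with all slopes in $\{1,0,-1\}$ is a trapezoid.

The slopes of $v$ are $\mu'_i-k$. In particular, $v(1)=\ell-k$ and
$v(N-1)=k$. The last nonzero term $\pi_L=\kappa_{L-1}$ of a configuration is
concave, so $\pi_L\ge\theta$. Hence every configuration has at most
$m=\min(k,\ell-k)$ nonzero terms. Reflecting $j\mapsto N-j$ does not change
$M_{v,0}(q)$, and we do so freely.

\begin{Lemma}\label{lem:top}
Parts (1) and (2) of Theorem~\ref{thm:main} hold. In the remaining cases,
$d_+-1$ is an internal zero, and the coefficients of $q^{d_+-2}$ and
$q^{d_+-3}$ are nonzero.
\end{Lemma}

\begin{proof}
We have $\lo(\pi^\circ)=\hi(\pi^\circ)=d_+$. If $m=1$, there is no other
configuration. By \eqref{eq:hi}, a configuration with $L\geq2$ nonzero terms
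has $\hi\le d_+-|\pi_L|^2\le d_+-2$. If $m\ge2$, then $(v-\theta,\theta)$ is a
configuration with $\hi=d_+-2$ and $\hi-\lo=(\theta,v-2\theta)=\ell-4$. This
proves the second assertion.

If $(k,\ell)=(2,4)$, then $\pi_2$ is concave with $2\pi_2\le v$. So the
configurations are $(v-\tau_h,\tau_h)$ for $0\le h\le\min(\mu_4,N-\mu_1)$.
For these, $v(h)=v(N-h)=2h$, which gives $\lo=\hi=d_+-2h$.
\end{proof}

\subsection{Isolated Lowest Terms}

Each of the conditions (A), (B), (C) singles out a configuration with
$\lo=\hi$.
\begin{itemize}
\item Under (A), $\ell=2k$ and $v=\tau_{h_1}+\dots+\tau_{h_k}$ with
$h_a=\mu_{k+a}$. Put $\pi^A:=(\tau_{h_1},\dots,\tau_{h_k})$.
\item Under (B), $v=m\rho$ with $\rho\in Q_+$. Put
$\pi^B:=(\rho,\dots,\rho)$, with $m$ terms.
\item Under (C), $v=s\bar v$ with $s=k/2$ and $\bar v\in Q_+$. The first $g\ge1$
slopes of $\bar v$ equal $2$, the last $h\ge1$ equal $-2$, and the others lie
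in $\{1,0,-1\}$. If $g=h$, then (A) holds. Otherwise, reflect so that $g>h$.
Put $\rho:=\bar v-\tau_h$ and
$\pi^C:=(\rho,\dots,\rho,\tau_h,\dots,\tau_h)$, with $s$ terms of each kind.
\end{itemize}
The sequence $\pi^C$ is a configuration because $\bar v\ge2\tau_h$ and
$\kappa_a=(s-a)\bar v+a\tau_h$ for $a\le s$. Note that $\bar v$ has slope $-1$
in column $N-h$, because its slopes sum to zero and $g>h$.

\begin{Lemma}\label{lem:drop}
In any configuration with $w=0$, if $\kappa_a(j)>\kappa_a(j+1)$, then
$\pi_{a+1}(j)\ge N-j$.
\end{Lemma}

\begin{proof}
Use downward induction on $a$. Let $i\ge j$ be least such that $i=N$ or
$\kappa_{a+1}(i)>\kappa_{a+1}(i+1)$. Then
$\pi_{a+1}(i)\ge\pi_{a+2}(i)\ge N-i$. On $[j,i]$ the concave function
$\kappa_a$ strictly decreases and $\kappa_{a+1}$ weakly increases, so their
difference $\pi_{a+1}$ strictly decreases.
\end{proof}

\begin{Lemma}\label{lem:bottom}
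Let $\pi$ be one of $\pi^A$, $\pi^B$, $\pi^C$. Then every configuration
$\pi'\ne\pi$ satisfies $\Delta:=\lo(\pi')-\lo(\pi)\ge2$.
\end{Lemma}

\begin{proof}
Since $\pi$ and $\pi'$ have the same sum, they differ in at least two terms.
Hence
\begin{equation}\label{eq:two}
\tfrac12\sum_a|\pi'_a-\pi_a|^2\ge2.
\end{equation}
For $\pi=\pi^B$, the left side equals $\Delta$, because $\pi'$ has at most
$m$ nonzero terms.

\medskip
\noindent\textbf{The case $\pi=\pi^A$.}
In each column, the slopes of the terms of $\pi$ all lie in $\{0,1\}$ or all
lie in $\{0,-1\}$. So each column contributes a nonnegative integer to
$\Delta$. The contribution is positive if some term of $\pi'$ has a slope of
absolute value at least $2$ there.

Let $a$ be the largest index with $\pi'_a\ne\pi_a$. Put $h:=h_a$ and
$h^-:=h_{a+1}$, where $h_{k+1}:=0$. We have $\pi'_a\ge\tau_{h^-}$ and
$a\pi'_a\le\pi_1+\dots+\pi_a$. By integrality, the second inequality gives
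$\pi'_a\le\tau_h$ on $[0,h+1]\cup[N-h-1,N]$. Also
$\kappa'_a[j]=\kappa_a[j]=0$ for $h^-<j<N-h^-$, so $\pi'_a$ is concave on
$[h^-,N-h^-]$. It follows that $\pi'_a=\tau_{h'}$ for some $h'<h$. In column
$h'+1$, the slopes of $\pi'_1,\dots,\pi'_a$ sum to $a$ and the last is $0$, so
one of them is at least $2$. Likewise, one of them is at most $-2$ in column
$N-h'$. Thus $\Delta\ge2$.

\medskip
\noindent\textbf{The case $\pi=\pi^C$.}
Put $G:=\kappa'_s$ and $H:=\max G$. If $H>0$, apply Lemma~\ref{lem:drop} at
the last point $j$ where $G(j)=H$. This gives
\[
H+s(N-j)\le v(j)\le s(N-j)+sh,
\]
so $H\le sh$. Since also $2G\le v$, we have $G\le s\tau_h$.

Let $y_{a,i}$ be the slopes of $\pi'_a-\pi_a$, let $\sigma_i$ be the slopes of
$G-s\tau_h$, and let $c_i$ be the slopes of $\rho-\tau_h$. Then
$\sum_{a>s}y_{a,i}=\sigma_i=-\sum_{a\le s}y_{a,i}$. Consequently
\begin{equation}\label{eq:Delta}
\Delta=Z+\sum_i\bigl(|\sigma_i|-c_i\sigma_i\bigr),\qquad
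Z:=\sum_i\Bigl(\tfrac12\sum_a y_{a,i}^2-|\sigma_i|\Bigr),
\end{equation}
and each term of $Z$ is nonnegative. We have $c_i=2$ for $h<i\le g$,
$|c_i|\le1$ for $g<i\le N-h$, and $c_i=0$ otherwise. Set
\[
\zeta:=sh-G(N-h),\qquad U:=\sum_{g<i\le N-h}\sigma_i^+ .
\]
The columns $i\le h$ contribute at least $sh-G(h)$ to the sum in
\eqref{eq:Delta}, and the columns $i>N-h$ contribute at least $\zeta$. For
$h<i\le N-h$, the $\sigma_i$ are the slopes of the concave function $G$, so
their positive parts sum to at most $H-G(h)$. These columns therefore
contribute at least $U-(H-G(h))$. Altogether,
\begin{equation}\label{eq:Cbound}
\Delta\ge Z+U+(sh-H)+\zeta,\qquad\text{where }\ \zeta\ge sh-H\ge0.
\end{equation}

If $\zeta=0$, then $\pi'_a(N-h)=h$ for all $a\le 2s$. The term $\pi'_{2s}$ is
concave and at most $v/2s$, so it is a trapezoid, and hence
$\pi'_{2s}\ge\tau_h$. Then $G=s\tau_h$, all $\sigma_i$ vanish, and
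$\Delta\ge2$ by \eqref{eq:two} and \eqref{eq:Delta}.

Suppose then that $\zeta\ge1$ and $\Delta\le1$. By \eqref{eq:Cbound}, we have
$\zeta=1$, $H=sh$ and $Z=U=0$. The last maximum of $G$ is then at
$j_0:=N-h-1$, and Lemma~\ref{lem:drop} gives $\pi'_{s+1}(j_0)\ge h+1$. The
first $s$ terms of $\pi'$ sum to $v(j_0)-sh=s(h+1)$ at $j_0$. Hence
\begin{equation}\label{eq:j0}
\pi'_1(j_0)=h+1=\rho(j_0).
\end{equation}
Since $Z=0$, the slopes of $\pi'$ and $\pi$ agree in every column with
$\sigma_i=0$. As $\pi'_{s+1}(j_0)\ne h$, there is a first column $i\le j_0$
with $\sigma_i\ne0$. We have $\sigma_i<0$ because $G\le s\tau_h$, and $i\le h$
because $G$ weakly increases on $[0,j_0]$. The first $2s$ terms of $\pi'$ are
all equal at $i-1$, and the slopes of the first $s$ in column $i$ sum to
$s-\sigma_i>s$. So $\pi'_1$ has slope at least $2$ in column $i$, while
$\rho$ has slope $1$ there.

For $0<j<g$ we have $\pi'_1[j]=-\kappa'_1[j]\le0$. Thus the slope of $\pi'_1$
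remains at least $2$ through column $g$. In the columns $g+1,\dots,j_0$ we
have $\sigma=0$, because $U=0$ and $G$ weakly increases. Hence
$\pi'_1(j_0)>\rho(j_0)$, contradicting \eqref{eq:j0}.
\end{proof}

\subsection{Filling the Remaining Degrees}

\begin{Lemma}\label{lem:fill}
Let $\pi$ have form (II), put $c:=\lo(\pi)=\hi(\pi)$, and assume
$(k,\ell)\ne(2,4)$. If the coefficient of $q^{c+1}$ is zero, then one of (A),
(B), (C) holds, and $\pi$ is the corresponding configuration $\pi^A$, $\pi^B$
or $\pi^C$.
\end{Lemma}

\begin{proof}
Put $\beta:=\rho-\tau_h$ and $\gamma:=\tau_{h+1}-\tau_h=\alpha_{h+1,N-h-1}$.
For $h<j<N-h$ we have $\kappa_s[j]=0$, so
$\beta[j]=\rho[j]=\kappa_{s-1}[j]\ge0$. Thus $\beta$ is concave on $[h,N-h]$.
Set $p:=\beta(h+1)$ and $p':=\beta(N-h-1)$. By symmetry assume
$p\ge p'\ge1$. Note that $(\beta,\gamma)=(\kappa_{s-1},\gamma)=p+p'$.

\medskip
\noindent\textbf{Case 1: $p=p'=1$.}
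Then $\rho$ is a trapezoid. So $v$ is a sum of trapezoids, (A) holds, and
$\pi=\pi^A$.

\medskip
\noindent\textbf{Case 2: $s\ge2$ and $p'\ge2$.}
Then $\beta\ge2\gamma$. Define $\pi'$ by replacing $\pi_s$ with $\rho-\gamma$
and $\pi_{s+1}$ with $\tau_{h+1}$. Only $\kappa_s$ changes, and it remains a
sum of trapezoids, so $\pi'$ is a configuration. We have
\[
\lo(\pi')=c+2-p-p',\qquad
\hi(\pi')-\lo(\pi')\ge(\kappa_{s-1},\gamma)=p+p'.
\]
So $q^{c+1}$ has a nonzero coefficient, and this case does not occur.

\medskip
\noindent\textbf{Case 3: $s=L$ and $p'=1$.}
Then $v=L\rho$ and $m=L$. So (B) holds and $\pi=\pi^B$.

\medskip
\noindent\textbf{Case 4: $s<L$, $p\ge2$, and either $s=1$ or $p'=1$.}
Let $u$ be the number of indices $a>s$ with $h_a=h$. For $0\le a\le s$,
\begin{equation}\label{eq:u}
\kappa_a[h]=u-(s-a)(p-1),\qquad \kappa_a[N-h]=u-(s-a)(p'-1).
\end{equation}
In particular $u\ge s(p-1)$. If $L=s+1$, this forces $s=1$ and $L=2$. Then
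$v(1)=v(N-1)=2$, so $(k,\ell)=(2,4)$, which is excluded. Hence $L\ge s+2$.

Put $f:=h_L$ and $\xi:=\alpha_{f,h}+\alpha_{N-h,N-f}$. Define $\pi'$ by
\[
\pi'_1:=\rho+\xi,\qquad \pi'_{s+1}:=\tau_{h+1},\qquad \pi'_L:=\tau_{f-1},
\]
leaving the other terms unchanged. This sequence is decreasing and has sum
$v$. For $a\ge s$, $\kappa'_a$ is a sum of trapezoids. For $1\le a<s$, we have
$\kappa'_a=\kappa_a-\xi$.

If $f<h$, the positive values of $\xi[j]$ equal $1$ and occur at
$j=f,h,N-h,N-f$. At these nodes $\kappa_a[j]\ge1$, by \eqref{eq:u} and the
presence of the term $\tau_f$. If $f=h$, the positive values equal $2$ and
occur at $j=h,N-h$. For $1\le a<s$, \eqref{eq:u} gives
\[
\kappa_a[N-h]\ge\kappa_a[h]\ge\bigl(u-s(p-1)\bigr)+(p-1).
\]
Therefore $\pi'$ is a configuration unless $f=h$, $s\ge2$, $p=2$ and $u=s$.
In that exceptional situation $L=2s$, $p'=1$ and $v=s(\rho+\tau_h)$, with
$v(1)=v(N-1)=2s$. So (C) holds and $\pi=\pi^C$.

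When $\pi'$ is a configuration, we use $|\xi|^2=4$ and $(\rho,\xi)=2-p-p'$ to
get
\[
\lo(\pi')=c+4-p-p'\le c+1.
\]
Moreover,
\[
\hi(\pi')-\lo(\pi')\ge(\kappa'_s,\beta'_s)\ge(\tau_{h+1},\rho-\tau_{h+1})=p+p'-2 .
\]
Thus $\hi(\pi')\ge c+2$, and $q^{c+1}$ has a nonzero coefficient, contrary to
assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Non-rectangular shapes were treated in Section~\ref{sec:tight}, and parts (1)
and (2) in Lemma~\ref{lem:top}. In the situation of part (3), $d_+-1$ is an
internal zero and $d_-+1<d_+-1$, by Lemma~\ref{lem:top}. If (A), (B) or (C)
holds, then $d_-+1$ is an internal zero by Lemma~\ref{lem:bottom}.

Conversely, let $d$ be an internal zero. By Proposition~\ref{prop:gap}, we have
$d=\hi(\pi)+1$ with $\pi$ tight, and Proposition~\ref{prop:tight} applies. If
$\pi$ has form (I), then $d=d_+-1$ by \eqref{eq:hi}. If $\pi$ has form (II),
then one of (A), (B), (C) holds by Lemma~\ref{lem:fill}, and $d=d_-+1$ by
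Lemma~\ref{lem:bottom}.
\end{proof}

\begin{Example}
The three conditions are independent. Only (A) holds in
Example~\ref{ex:444}, and only (B) holds for $\lambda=(3,3)$, $\mu=(1^6)$.
Only (C) holds for $\lambda=(5^4)$, $\mu=(4,4,2^6)$. There
$\pi^C=(1321,1321,1111,1111)$, so $d_-=10$ and $11$ is an internal zero. None
of them holds for $\lambda=(3,3)$, $\mu=(2,1^4)$, where
$K_{\lambda\mu}(q)=q^4+q^5+q^7$.
\end{Example}

\section{Internal Zeros for Springer Fibers and Generalized Exponents}\label{sec:apps}

We first extend the classification to all pairs. Call a factor of
$(\lambda,\mu)$ \emph{essential} if its Kostka--Foulkes polynomial is not a
monomial. The only inessential factors are the rectangles with $m=1$, since
$\hi(\pi^\circ)-\lo(\pi^\circ)=(v,w)>0$ for a non-rectangular factor.

\begin{Theorem}\label{thm:all}
Suppose $\lambda\trianglerighteq\mu$ has at least one essential factor.
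\begin{enumerate}
\item If some factor is not a rectangle, then $K_{\lambda\mu}(q)$ has no
internal zeros.
\item If every essential factor is a rectangle with $(k,\ell)=(2,4)$, then the
nonzero coefficients are in degrees $d_-,d_-+2,\dots,d_+$.
\item Otherwise, $d_+-1$ is an internal zero, and the only other possible one
is $d_-+1$. The latter is an internal zero if and only if every essential
factor satisfies (A), (B) or (C).
\end{enumerate}
\end{Theorem}

\begin{proof}
We combine Lemma~\ref{lem:factor} with the following observation; compare
\cite[Lemma~6.1]{BKS20}. Let $F$ and $F'$ have nonnegative coefficients.
Suppose $F$ has nonzero coefficients in all degrees of an interval $[i,j]$
with $i<j$. Suppose $F'$ has extreme degrees $i'\le j'$ and no two consecutive
internal zeros. Then $FF'$ has nonzero coefficients throughout
$[i+i',j+j']$.

Take for $F$ the polynomial of one factor, and for $F'$ the product of the
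others. By Theorem~\ref{thm:ADE}, the factors of $F'$ have no two consecutive
internal zeros, and hence neither does $F'$. Choosing a non-rectangular factor
proves (1). Part (2) is immediate from Theorem~\ref{thm:main}(2).

In (3), choose an essential factor with $(k,\ell)\ne(2,4)$. By
Theorem~\ref{thm:main} and Lemma~\ref{lem:top}, it has a run of at least two
nonzero coefficients which contains all degrees at distance at least $2$ from
both of its extremes. So only $d_-+1$ and $d_+-1$ can be internal zeros of the
product. Each of these is a zero exactly when the corresponding coefficient
vanishes in every factor. Finally, a factor with $(k,\ell)=(2,4)$ always
satisfies (C).
\end{proof}

The coefficient of $q^{d_+-1}$ vanishes in cases (2) and (3), so
Corollary~\ref{cor:second} follows.

Let $\mathcal B_\mu$ be the Springer fiber of a nilpotent matrix of Jordan type
$\mu$. Normalize the Springer action so that $H^0$ is the trivial module. The
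multiplicity of the irreducible $S_n$-module $S^\lambda$ in
$H^{2i}(\mathcal B_\mu)$ is the coefficient of $q^{b(\mu)-i}$ in
$K_{\lambda\mu}(q)$ \cite{HS77,GP92}. By \cite{Lus81}, the coefficient of
$q^{d_+-i}$ is the dimension of the stalk $\mathcal H^{2i}$ of the
intersection cohomology sheaf of the nilpotent orbit closure
$\overline{\mathcal O}_\lambda$ at a point of $\mathcal O_\mu$. Here the
grading starts in degree $0$. Theorem~\ref{thm:all} thus locates every gap in
both settings. In particular we have the following.

\begin{Corollary}\label{cor:springer}
Suppose $(\lambda,\mu)$ has a non-rectangular factor.
\begin{enumerate}
\item If $S^\lambda$ occurs in $H^{2i}(\mathcal B_\mu)$, then it occurs in
$H^{2j}(\mathcal B_\mu)$ for all $b(\lambda)\le j\le i$.
\item If the stalk $\mathcal H^{2i}$ of $\overline{\mathcal O}_\lambda$ along
$\mathcal O_\mu$ is nonzero, then so is $\mathcal H^{2j}$ for all
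$0\le j\le i$.
\end{enumerate}
\end{Corollary}

Now let $V_\lambda$ be a nontrivial irreducible $SL_\ell$-module with nonzero
zero weight space. Thus we may take $\lambda_\ell=0$ and $|\lambda|=c\ell$ for
an integer $c\ge1$. Its \emph{generalized exponents} are the degrees in which
it occurs in the coordinate ring of the nilpotent cone. Their generating
function is $K_{\lambda,(c^\ell)}(q)$ \cite{Kos63,Hes80,Lus83}.

\begin{Corollary}\label{cor:exponents}
The generalized exponents of $V_\lambda$ form an interval of integers unless
$\lambda=(N^k)$ with $2\le k\le\ell-2$. In that case, if $\ell=4$, they form
an arithmetic progression with difference $2$. If $\ell>4$, they are all the
integers in $[d_-,d_+]$ except $d_+-1$ and, exactly when $\min(k,\ell-k)$
divides $\ell$, also $d_-+1$.
\end{Corollary}

\begin{proof}
We have $v(j)=\sum_{i\le j}(\ell-\lambda'_i)>0$ for $1\le j\le c$, and
$v(j)=\sum_{i>j}\lambda'_i>0$ for $c\le j<\lambda_1$. Also $c<\lambda_1$, so
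the pair $(\lambda,(c^\ell))$ is irreducible. Condition (B) says that $m$
divides $\ell$. Conditions (A) and (C) each imply $\ell=2k$, and hence (B).
Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Future Work}\label{sec:future}

The results of Section~\ref{sec:moves} hold in types $D$ and $E$, but the
analysis of caps uses the fact that the Dynkin diagram is a path.

\begin{Question}
In types $D$ and $E$, suppose $v$ has full support and $w\ne0$. Must
$M_{v,w}(q)$ have no internal zeros?
\end{Question}

The fermionic formula of \cite{KSS02} also computes the parabolic Kostka
polynomials attached to sequences of rectangles. There the analogue of the
trivial configuration need not be admissible, and our proof does not apply.

\begin{Question}
Can a parabolic Kostka polynomial attached to a sequence of rectangles have
two consecutive internal zeros?
\end{Question}

Finally, the rules of \cite{BKS20} define ranked posets on standard tableaux.
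It would be interesting to describe our moves directly on semistandard
tableaux, through the bijection of \cite{KR88,KSS02}, and to compare the
resulting orders when $\mu=(1^n)$.

\begin{thebibliography}{HKOTY99}

\bibitem[BKS20]{BKS20}
S.~C. Billey, M.~Konvalinka, and J.~P. Swanson.
Tableau posets and the fake degrees of coinvariant algebras.
\emph{Adv. Math.}, 371:107252, 2020. arXiv:1809.07386.

\bibitem[DFK08]{DFK08}
P.~Di~Francesco and R.~Kedem.
Proof of the combinatorial Kirillov--Reshetikhin conjecture.
\emph{Int. Math. Res. Not.}, Art. ID rnn006, 2008.

\bibitem[FL07]{FL07}
G.~Fourier and P.~Littelmann.
Weyl modules, Demazure modules, KR-modules, crystals, fusion products and
limit constructions. \emph{Adv. Math.}, 211:566--593, 2007.

\bibitem[GP92]{GP92}
A.~M. Garsia and C.~Procesi.
On certain graded $S_n$-modules and the $q$-Kostka polynomials.
\emph{Adv. Math.}, 94:82--138, 1992.

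\bibitem[HKOTY99]{HKOTY99}
G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi, and Y.~Yamada.
Remarks on fermionic formula. \emph{Contemp. Math.}, 248:243--291, 1999.

\bibitem[Hes80]{Hes80}
W.~H. Hesselink. Characters of the nullcone.
\emph{Math. Ann.}, 252:179--182, 1980.

\bibitem[HS77]{HS77}
R.~Hotta and T.~A. Springer.
A specialization theorem for certain Weyl group representations and an
application to the Green polynomials of unitary groups.
\emph{Invent. Math.}, 41:113--127, 1977.

\bibitem[Kir01]{Kir01}
A.~N. Kirillov. Ubiquity of Kostka polynomials.
In \emph{Physics and Combinatorics 1999}, pages 85--200. World Scientific,
2001. arXiv:math/9912094.

\bibitem[KR88]{KR88}
A.~N. Kirillov and N.~Yu. Reshetikhin.
The Bethe ansatz and the combinatorics of Young tableaux.
\emph{J. Soviet Math.}, 41:925--955, 1988.

\bibitem[KSS02]{KSS02}
A.~N. Kirillov, A.~Schilling, and M.~Shimozono.
A bijection between Littlewood--Richardson tableaux and rigged
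configurations. \emph{Selecta Math. (N.S.)}, 8:67--135, 2002.
arXiv:math/9901037.

\bibitem[Kle97]{Kle97}
M.~Kleber.
Combinatorial structure of finite-dimensional representations of Yangians:
the simply-laced case. \emph{Int. Math. Res. Not.}, (4):187--201, 1997.

\bibitem[Kos63]{Kos63}
B.~Kostant. Lie group representations on polynomial rings.
\emph{Amer. J. Math.}, 85:327--404, 1963.

\bibitem[LS78]{LS78}
A.~Lascoux and M.-P. Sch\"utzenberger. Sur une conjecture de H.~O. Foulkes.
\emph{C. R. Acad. Sci. Paris S\'er. A-B}, 286:A323--A324, 1978.

\bibitem[Lus81]{Lus81}
G.~Lusztig. Green polynomials and singularities of unipotent classes.
\emph{Adv. Math.}, 42:169--178, 1981.

\bibitem[Lus83]{Lus83}
G.~Lusztig. Singularities, character formulas, and a $q$-analog of weight
multiplicities. \emph{Ast\'erisque}, 101--102:208--229, 1983.

\bibitem[Nao12]{Nao12}
K.~Naoi. Fusion products of Kirillov--Reshetikhin modules and the $X=M$
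conjecture. \emph{Adv. Math.}, 231:1546--1571, 2012.

\bibitem[Ste98]{Ste98}
J.~R. Stembridge. The partial order of dominant weights.
\emph{Adv. Math.}, 136:340--364, 1998.

\end{thebibliography}

\end{document}
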